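# Finite-Size Corrections to the Splitting Probabilities of Jump Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that a symmetric jump process leaves a long interval $[0,x]$ on the right is known to leading order in $x$. We determine and prove the next order, for every Lévy index $0<\mu\le2$ and uniformly in the starting point, under mild regularity conditions on the jump distribution. Depending on the second term of the characteristic function at small wavenumber, the relative correction is a power $x^{-\delta}$ with $\delta<1$, a term $\ln x/x$, or a term $1/x$. Only the last amounts to moving the boundaries by a fixed length. All coefficients are explicit. We evaluate them for Pareto jumps, stable jumps and isotropic scattering in a $3d$ slab.

---

A random walker placed in an interval eventually leaves it, and the simplest question about this exit is on which side it occurs. The answer is the splitting probability $\pi_{0,\underline x}(x_0)$ that a walker released at $x_0$ passes above $x$ before it passes below $0$. Its boundary value $T(x)=\pi_{0,\underline x}(0)$ is the transmission probability of a slab of thickness $x$. Transmission is used to measure the Lévy index of light in atomic vapors [1,2], and the fitted index is found to depend on the size of the sample [2]. It therefore matters how the thick-slab limit is approached.

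We consider independent jumps with a symmetric density $f(l)$, whose Fourier transform satisfies, for $k>0$,
$$
\psi(k)\equiv1-\tilde f(k)=(a_\mu k)^\mu e^{\phi(k)},\qquad \phi(0^+)=0,\qquad 0<\mu\le2 . \tag{1}
$$
Klinger, Voituriez and Bénichou [3] found that, for fixed $x_0$ and $x\to\infty$,
$$
\pi_{0,\underline x}(x_0)\sim T_\mu(x)\,U(x_0),\qquad T_\mu(x)=\frac{2^{\mu-1}}{\sqrt\pi}\,\Gamma\Big(\frac{1+\mu}2\Big)\Big(\frac{a_\mu}x\Big)^{\mu/2}. \tag{2}
$$
Here $U$, equal to $1+\sqrt\pi V$ in their notation, is the renewal function of the ladder heights. It has a unit jump at $0$ and is given by the Pollaczek–Spitzer formula [4]
$$
\int_{[0,\infty)}e^{-\lambda y}\,dU(y)=\exp\Big[-\frac\lambda\pi\int_0^\infty\frac{\ln\psi(k)}{\lambda^2+k^2}\,dk\Big]. \tag{3}
$$
Their derivation is a matching argument, which gives no estimate of the error. The rigorous results of Doney [5] and Uchiyama [6], and the extension of (2) to exit times [7], also concern the leading order.

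Corrections are known in particular situations. For light-tailed jumps the boundaries are effectively displaced by a constant [8,9]. For Cauchy jumps the mean exit time solves Love's equation, for which Hutson proved Kirchhoff's logarithmic correction [10]. For Pareto jumps Miron proposed a formal expansion, valid away from the boundaries, and evaluated it at $\mu=5/3$ [11]. Related expansions exist for truncated convolution operators with particular classes of singular symbols [12,13], and for the prediction of fractional Gaussian noise [14].

To our knowledge, the correction to (2) has not been determined for general Lévy flights. We obtain it here, with a remainder that is uniform from the boundary to the middle of the interval. Complete proofs are in the Supplementary Material (SM).

*General results.* We assume that $\tilde f$ is continuously differentiable for $k>0$, with $\int_1^\infty|\tilde f'(k)|\,dk/k<\infty$. We also assume that one of the following holds for some real $b$:

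- **(A)** $\phi'(k)=b\,\delta\,k^{\delta-1}+o(k^{\delta-1})$ as $k\to0$, with $0<\delta<1$.
- **(B)** $\int_0^1|\phi'(k)-b|\,dk/k<\infty$. In this case we set $\delta=1$.

In both cases $\phi(k)=bk^\delta+o(k^\delta)$. Any law with $\phi'(k)=O(k^\eta)$ for some $\eta>0$ belongs to case B with $b=0$. We write $h=\mu/2$.

The derivation rests on an identity valid at finite $x$:
$$
\frac{T(x)}{T_\mu(x)}=\Big[1+\frac{\Lambda(x)}{1+\mu}\Big]^{-1/2}\exp\Big[\frac12\int_x^\infty\Lambda(r)\frac{dr}r\Big],\qquad \Lambda(x)=\int_0^\infty k\phi'(k)\,\rho_x(k)\,dk. \tag{4}
$$
The probability density $\rho_x$ is proportional to $\psi|\tilde u_x|^2$, where $u_x(y)$ is the mean exit time from $y$. Equation (4) combines relations that go back to Krein [15] and to radiative transfer theory [16] with a dilation identity of Pohozaev type [17].

The key point is that $k\phi'(k)$ is already small at $k\sim1/x$. The correction to $T$ therefore requires $\rho_x$ only to leading order. That order is given by the continuous limit for $k\sim1/x$, and by the half-line problem for $k\gg1/x$.

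This yields our first result. As $x\to\infty$,
$$
\boxed{\;T(x)=T_\mu(x)\big[1+t(x)+o(x^{-\delta})\big]\;} \tag{5}
$$
where, in case A,
$$
t(x)=\frac{b\,K_\mu(\delta)}{x^{\delta}},\qquad K_\mu(\delta)=\frac{4^\delta\,\Gamma(1-\delta)\,\Gamma\big(\frac{1+\mu+\delta}2\big)}{2\,\Gamma\big(1-\frac\delta2\big)^2\,\Gamma\big(\frac{1+\mu-\delta}2\big)}, \tag{6}
$$
and, in case B,
$$
t(x)=-\frac{\mu\,\ell(x)}x,\qquad \ell(x)=-\frac1\pi\int_{c_\mu/x}^\infty\frac{\phi(k)}{k^2}\,dk,\qquad \ln c_\mu=\frac{\Gamma'(1+h)}{\Gamma(1+h)}-\frac1\mu . \tag{7}
$$

There are thus three regimes. In case A the correction depends on $f$ only through $\mu$, $\delta$ and $b$. In case B with $b\ne0$ it behaves as $\mu b\ln x/(\pi x)$. In case B with $b=0$, $\ell(x)$ tends to an extrapolation length $\ell$ that depends on the whole distribution. The same constant appears in the expected maximum of a random walk [18].

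Our second result gives the dependence on the starting point. Uniformly for $0\le x_0\le x/2$,
$$
\boxed{\;\pi_{0,\underline x}(x_0)=T(x)\,\big[1+o(x^{-\delta})\big]\int_{[0,x_0]}\Phi_x\Big(\frac{x_0-s}x\Big)\,dU(s)\;} \tag{8}
$$
with
$$
\Phi_x=\begin{cases}F+t(x)\,G_\delta&\text{in case A},\\[2pt] F+t(x)\,G_1-\dfrac{\mu b}{\pi x}\,\partial_\delta G_\delta\big|_{\delta=1}&\text{in case B}.\end{cases} \tag{9}
$$
The universal functions are $F(z)={}_2F_1(h,1-h;1;z)=\sum_nF_nz^n/n!$ and $G_\delta(z)=\sum_n\gamma_nz^n/n!$, where $\gamma_0=0$ and
$$
(n+1+\delta)\,\gamma_{n+1}=(n+\delta+h)(n+1+\delta-h)\,\gamma_n+\delta(1+\delta-\mu)\,F_n. \tag{10}
$$
Both series converge for $|z|<1$, and $G_1(z)=zF'(z)/h$. The other half of the interval follows from $\pi_{0,\underline x}(x_0)=1-\pi_{0,\underline x}(x-x_0)$.

For fixed $x_0$, Eqs. (5) and (8) refine (2) to
$$
\frac{\pi_{0,\underline x}(x_0)}{T_\mu(x)}=\big[1+t(x)\big]U(x_0)+\frac{\mu(2-\mu)}{4x}\int_0^{x_0}U(y)\,dy+o(x^{-\delta}). \tag{11}
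$$
In case A the integral term is absorbed in the remainder. In case B it shows that, for $\mu<2$, the product form of (2) fails at order $1/x$.

*Jump processes with finite second moment.* For $\mu=2$ one has $F=1$ and $G_1=0$. Case B with $b=0$ then gives the classical displaced-boundary form $a_2U(x_0)/(x+2\ell)$. For $f(l)=e^{-|l|}/2$ and $f(l)=|l|e^{-|l|}/2$, Eq. (7) gives $\ell=1$ and $\ell=2-1/\sqrt3$. Both values agree with the exact solutions in [3].

A finite variance does not guarantee this form. Consider the Pareto law
$$
f(l)=\frac\alpha2\,|l|^{-1-\alpha}\,\mathbf 1_{|l|>1}. \tag{12}
$$
For $2<\alpha<3$ it belongs to case A with $\delta=\alpha-2$, and
$$
t(x)=-\frac{x^{2-\alpha}}{\alpha(3-\alpha)},\qquad G_\delta(z)=\frac{1-\delta}{1+\delta}\big[1-(1-z)^{-\delta}\big]. \tag{13}
$$

*Lévy flights.* The stable jumps $\tilde f(k)=e^{-|k|^\mu}$ display all three regimes. Up to $o(1/x)$,
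$$
t(x)=\begin{cases}-\dfrac{4^{\mu-1}\,\Gamma(1-\mu)\,\Gamma(\mu+\frac12)}{\sqrt\pi\,\Gamma(1-\frac\mu2)^2}\;x^{-\mu},&\mu<1,\\[10pt] -\dfrac{\ln(8\pi x)}{2\pi x},&\mu=1,\\[8pt] \dfrac{\mu}{\pi x}\,\Gamma\Big(1-\dfrac1\mu\Big)\,\zeta\Big(1-\dfrac1\mu\Big),&\mu>1.\end{cases} \tag{14}
$$
The middle line can be checked independently. The integral $M(x)=\int_0^xu_x$ obeys $M'=1/(4T^2)$ (see SM), so for Cauchy jumps
$$
M(x)=\frac{\pi x^2}8+\frac x4\big[\ln(8\pi x)-1\big]+o(x).
$$
This is Kirchhoff's formula for a circular capacitor with gap-to-radius ratio $2/x$ [10].

The Pareto law (12) with $1<\alpha=\mu<2$ belongs to case A with $\delta=2-\mu$, and
$$
t(x)=-\frac{\Gamma(1+\mu)\sin(\pi\mu/2)}{\pi(2-\mu)}\,K_\mu(2-\mu)\;x^{\mu-2}. \tag{15}
$$
This decays slowly. For $\mu=3/2$ it equals $-0.63\,x^{-1/2}$, which is still $6\%$ at $x=100$.

The stationary current between two reservoirs is proportional to $\int_x^\infty T^2$ (see SM), so its relative correction is $2(\mu-1)t(x)$. At $\mu=5/3$ this equals $-\frac{5\cdot2^{4/3}}{3\sqrt3\,\pi}x^{-1/3}$, the value found formally in [11]. Equation (15) proves that value and extends it to all $1<\mu<2$.

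*Application to scattering in a slab.* Consider isotropic $3d$ jumps whose length has density $p(r)$, and set $\psi_R(k)=\int_0^\infty(1-\cos kr)\,p(r)\,dr$. Averaging over directions gives, for the coordinate normal to the slab,
$$
\psi(k)=\frac1k\int_0^k\psi_R(q)\,dq .
$$
Then $k\psi'=\psi_R-\psi$ is continuous and bounded, so the first regularity assumption holds for every $p$.

Suppose that $\psi_R(k)=(ak)^\mu[1+b_Rk^\delta+O(k^{\delta+\eta})]$ with $0<\delta\le1$ and $\eta>0$. Since $k\phi'=\psi_R/\psi-1-\mu$, case A or B holds, with
$$
a_\mu^\mu=\frac{a^\mu}{1+\mu},\qquad b=\frac{1+\mu}{1+\mu+\delta}\,b_R. \tag{16}
$$
For the stable model of light scattering used in [3], $\psi_R=1-e^{-(ak)^\mu}$. At the two indices most relevant to vapors, this gives
$$
t(x)=-\frac{3}{8\,\Gamma(3/4)^2}\sqrt{\frac ax}\quad(\mu=\tfrac12),\qquad t(x)=-\frac{a\ln(x/a)}{3\pi x}+O(1/x)\quad(\mu=1). \tag{17}
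$$
At known $\mu$, a length $a_\mu$ inferred from (2) alone has relative bias $2t(x)/\mu$ to first order.

*Conclusion.* Equations (5) and (8) give the splitting probability one order beyond (2), at every starting point. They fix the rate at which the universal limit is reached and show when a Lévy flight has an extrapolation length. Asymmetric jumps, higher orders and slowly varying factors in (1), such as those due to Doppler broadening, are not covered.

## References

[1] Q. Baudouin et al., Phys. Rev. E **90**, 052114 (2014).

[2] I. C. Nunes, J. P. López and T. Passerat de Silans, arXiv:2603.08666.

[3] J. Klinger, R. Voituriez and O. Bénichou, Phys. Rev. Lett. **129**, 140603 (2022); arXiv:2201.13179.

[4] S. N. Majumdar, P. Mounaix and G. Schehr, J. Phys. A **50**, 465002 (2017).

[5] R. A. Doney, Z. Wahrsch. Verw. Gebiete **70**, 351 (1985).

[6] K. Uchiyama, arXiv:1908.00303.

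[7] J. Klinger, R. Voituriez and O. Bénichou, arXiv:2212.06609.

[8] D. Siegmund, Adv. Appl. Probab. **11**, 701 (1979).

[9] R. Mannella, arXiv:2611.39605.

[10] V. Hutson, Proc. Cambridge Philos. Soc. **59**, 211 (1963).

[11] A. Miron, arXiv:1902.08974.

[12] K. K. Kozlowski, arXiv:0805.3902.

[13] A. M. Budylin and S. B. Levin, Zap. Nauchn. Sem. POMI **438**, 83 (2015); A. M. Budylin and S. V. Sokolov, ibid. **451**, 29 (2016).

[14] C. Cai, arXiv:2605.31416.

[15] M. G. Krein, Dokl. Akad. Nauk SSSR **105**, 637 (1955).

[16] V. V. Ivanov, *Transfer of Radiation in Spectral Lines*, NBS Special Publication 385 (1973).

[17] X. Ros-Oton and J. Serra, Arch. Ration. Mech. Anal. **213**, 587 (2014).

[18] A. Comtet and S. N. Majumdar, J. Stat. Mech. P06013 (2005).

[19] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Secs. XII.2 and XVIII.3.

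[20] A. V. Skorokhod, Theory Probab. Appl. **2**, 138 (1957).

[21] R. K. Getoor, Trans. Amer. Math. Soc. **101**, 75 (1961).

[22] NIST Digital Library of Mathematical Functions, Eq. 10.22.57.

---

# Supplementary Material

The sections below contain:

- exact relations at finite $x$;
- the leading order and the identity (4);
- the proof of Eqs. (5)–(7);
- the proof of Eqs. (8)–(11);
- the calculations for the examples.

We choose the unit of length so that $a_\mu=1$, except in Sec. V. The letter $C$ denotes constants that depend only on $f$.

## I. EXACT RELATIONS AT FINITE $x$

Let $S_n$ be the walk and $\tau$ its exit time from $[0,x]$. This time has a geometric tail, uniformly in the starting point. Ties have probability zero because the jumps have a density. Set
$$
u_x(y)=\mathbb E_y\tau,\qquad m(x)=u_x(0),\qquad M(x)=\int_0^xu_x(y)\,dy,
$$
with $u_x=0$ outside $[0,x]$.

Let $g_x(dy)=\sum_{n\ge0}\mathbb P_0(S_n\in dy,\ n<\tau)$. This measure has mass $m(x)$, and its only atom is the unit mass $\delta_0$. Let $\check g_x$ be its image under $y\mapsto x-y$. For $0\le y<x$, put
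$$
P_x(y)=g_x([0,y]),\qquad Q_x(y)=\check g_x([0,y]).
$$
The relations in parts A and B are probabilistic forms of those in [15,16]. We prove them for completeness.

### A. Reduction to $g_x$

Let $\omega_x$ be the law of $S_\tau$ for a start at $0$. Conditioning on the last step gives
$$
g_x-f*g_x=\delta_0-\omega_x. \tag{S1}
$$
On $[0,x)$ the distribution function of the right side equals $T$, and that of its mirror image equals $-T$. The distribution functions $w_\pm$ of $g_x\pm\check g_x$ therefore satisfy
$$
w_+-f*w_+=0,\qquad w_--f*w_-=2T\qquad\text{on }[0,x).
$$
Outside the interval $w_-$ vanishes, while $w_+$ equals $0$ on the left and $2m$ on the right. Optional stopping gives $w_+=2m\,\pi_{0,\underline x}$ and $w_-=2Tu_x$. Since $w_+(0)=1$, we obtain
$$
2\,m(x)T(x)=1,\qquad \pi_{0,\underline x}=T(x)\,(P_x+Q_x),\qquad u_x=m(x)\,(P_x-Q_x). \tag{S2}
$$

### B. Dependence on the width

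Cut a path counted by $g_x$ at its maximum $r$. The remainder starts at $r$ and stays in $[0,r]$, so
$$
g_x=\delta_0+\int_0^x\check g_r\,\sigma(dr),\qquad \sigma(dr)=\sum_{j\ge1}\mathbb P_0\big(S_j\in dr,\ 0\le S_i<S_j\ \text{for } i<j\big).
$$
The measure $\sigma$ is absolutely continuous. Taking total masses shows that $m$ is continuous and nondecreasing, and that $\sigma=d\ln m$.

The duality lemma [19] states that the occupation measure of the walk killed below $0$ is the renewal measure $dU$ of the ascending ladder heights. Hence $P_x\uparrow U$. Evaluating the decomposition on $[0,y]$ and on $[x-y,x]$ gives
$$
P_x(y)=U(y)-\int_x^\infty Q_r(y)\,\sigma(dr),\qquad Q_x(y)=\int_{x-y}^xP_r(y-x+r)\,\sigma(dr). \tag{S3}
$$

Let $R_n$ be the span of $S_0,\dots,S_n$. Integrating over the starting point gives
$$
M(x)=\sum_{n\ge0}\mathbb E(x-R_n)_+=\int_0^x\sum_{n\ge0}\mathbb P(R_n\le r)\,dr.
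$$
Now cut the path at its minimum and reverse the first piece. By symmetry, this produces two independent walks that start at $0$ and stay in $[0,r]$. Summing over their lengths gives $\sum_n\mathbb P(R_n\le r)=m(r)^2$. Thus
$$
M'(x)=m(x)^2=\frac1{4T(x)^2}. \tag{S4}
$$

### C. Comparison with the half-line

Let $-H$ be the first negative position of the free walk started at $0$, and let $\kappa(k)=1-\mathbb Ee^{ikH}$. For a symmetric density, the Wiener–Hopf factorization reads $|\kappa|^2=\psi$ [19]. Write $\kappa=\sqrt\psi\,e^{-i\theta}$.

A walk that exits on the left has $S_\tau=-H$, so $|\tilde\omega_x(k)-\mathbb Ee^{-ikH}|\le2T$. By (S1), $|\psi\tilde g_x-\bar\kappa|\le2T$. By (S2), the distributional derivative of $u_x$ is $m(g_x-\check g_x)$, so that
$$
|\tilde u_x(k)|=\frac{2m}k\,\big|\mathrm{Im}\big(e^{-ikx/2}\tilde g_x(k)\big)\big|.
$$
Combining the two facts gives, for all $k,x>0$,
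$$
\sqrt{\psi(k)}\,|\tilde u_x(k)|=\frac{2m(x)}k\,\Big|\sin\Big(\frac{kx}2-\theta(k)\Big)+e_x(k)\Big|,\qquad |e_x(k)|\le\frac{2T(x)}{\sqrt{\psi(k)}}. \tag{S5}
$$

### D. Dilation identity

For real $v\in L^2$, let $\mathcal E(v)=\int v\,(v-f*v)=\pi^{-1}\int_0^\infty\psi|\tilde v|^2dk$. Since $u_x-f*u_x=1$ on $[0,x]$, we have $\mathcal E(u_x)=M(x)$. Therefore
$$
\rho_x(k)=\frac{\psi(k)\,|\tilde u_x(k)|^2}{\pi M(x)}
$$
is a probability density on $(0,\infty)$.

For $v$ supported in $[0,x]$, the inequality $\mathcal E(v-u_x)\ge0$ reads $M(x)\ge2\int v-\mathcal E(v)$. Apply it on $[0,\lambda x]$ to $v(y)=u_x(y/\lambda)$:
$$
M(\lambda x)\ge2\lambda M(x)-\frac\lambda\pi\int_0^\infty\psi(k/\lambda)\,|\tilde u_x(k)|^2dk,
$$
with equality at $\lambda=1$.

By Fubini's theorem, the last integral is a primitive in $\lambda$ of $-\int_0^\infty q\psi'(q)|\tilde u_x(\lambda q)|^2dq$. This expression is continuous in $\lambda$ by dominated convergence. Indeed $|\tilde u_x(k)|\le\min(M,2m^2/k)$, and $|q\psi'(q)|\min(1,q^{-2})$ is integrable by assumption.

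Both sides of the inequality are thus differentiable, and their derivatives must agree at $\lambda=1$. This gives $xM'=M+\pi^{-1}\int_0^\infty k\psi'|\tilde u_x|^2dk$, that is,
$$
\frac{xM'(x)}{M(x)}=1+\mu+\Lambda(x). \tag{S6}
$$

## II. LEADING ORDER

By (1), the walk rescaled by $x$ in space and $x^\mu$ in time converges to the stable process of exponent $|k|^\mu$ [20]. That process immediately visits both sides of its starting point, so the exit times from interior points converge in law. They are uniformly integrable, because any $\lceil x^\mu\rceil$ consecutive steps move the walker farther than $x$ with probability bounded below.

The mean exit time of the stable process from $z\in(0,1)$ is $[z(1-z)]^h/\Gamma(1+\mu)$ [21]. Hence $x^{-\mu}u_x(xz)$ converges boundedly to this function. We now use Poisson's integral
$$
\int_0^1e^{isz}[z(1-z)]^h\,dz=e^{is/2}\sqrt\pi\,\Gamma(1+h)\,s^{-h-1/2}J(s),\qquad J(s)\equiv J_{h+1/2}(s/2).
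$$
With $N_x(k)=xk^2\rho_x(k)$, it gives
$$
M(x)\sim M_\mu(x)\equiv\frac{\Gamma(1+h)^2\,x^{1+\mu}}{\Gamma(1+\mu)\,\Gamma(2+\mu)},\qquad N_x(s/x)\to(1+\mu)\,sJ(s)^2. \tag{S7}
$$

Since $M'=m^2$ is monotone, $M'\sim M_\mu'$, and in particular $\Lambda\to0$. The duplication formula gives $M_\mu'=1/(4T_\mu^2)$, so $T\sim T_\mu$. By (S6), $\ln(M/M_\mu)=-\int_x^\infty\Lambda(r)\,dr/r$. Inserting this into (S4) and (S6) proves (4).

We need two estimates on $N_x$ for large $x$. Because $f$ is a density, $\psi(k)\ge C^{-1}\min(1,k^\mu)$. For $k\ge1/x$, Eq. (S5) then gives
$$
N_x(k)=\beta_x\big[1-\cos(kx-2\theta(k))\big]+O\big([x\min(k,1)]^{-h}\big), \tag{S8}
$$
where $\beta_x=\frac2\pi[1+\mu+\Lambda(x)]$ tends to $\beta=\frac2\pi(1+\mu)$. For $k\le1/x$ we use $|\tilde u_x|\le M$ and $\psi\le Cx^{-\mu}$. Altogether,
$$
0\le N_x(k)\le C\min(1,k^2x^2)\qquad(k>0). \tag{S9}
$$

## III. CORRECTION TO THE TRANSMISSION PROBABILITY

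We expand
$$
\Lambda(x)=\frac1x\int_0^\infty\phi'(k)\,N_x(k)\,\frac{dk}k .
$$
The assumptions imply $\int_1^\infty|\phi'|\,dk/k<\infty$. By (S9), $\Lambda=O(x^{-\delta})$ in case A and $\Lambda=O(\ln x/x)$ in case B. Equation (4) therefore becomes
$$
\frac{T(x)}{T_\mu(x)}=1+\frac12\int_x^\infty\Lambda(r)\frac{dr}r-\frac{\Lambda(x)}{2(1+\mu)}+o(x^{-\delta}). \tag{S10}
$$

### A. Case A

The range $k>1$ contributes $O(1/x)$ to $\Lambda$. In the remaining range put $k=s/x$. The integrand of $x^\delta\Lambda$ is then dominated by $Cs^{\delta-2}\min(1,s^2)$. By (S7), $x^\delta\Lambda(x)\to b\,\delta\,(1+\mu)I_\delta$, where $I_\delta$ is the Weber–Schafheitlin integral [22]
$$
I_\delta=\int_0^\infty s^{\delta-1}J(s)^2\,ds=\frac{4^\delta\,\Gamma(1-\delta)\,\Gamma\big(\frac{1+\mu+\delta}2\big)}{2\,\Gamma\big(1-\frac\delta2\big)^2\,\Gamma\big(\frac{3+\mu-\delta}2\big)}. \tag{S11}
$$
Equation (S10) gives $t(x)=\frac b2(1+\mu-\delta)I_\delta\,x^{-\delta}$, which is (6).

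### B. Case B

Write $\phi'(k)=b\,\mathbf 1_{k<1}+k\chi(k)$, so that $\chi$ is integrable, and let $X=\int_0^\infty\chi$. By (S8), dominated convergence and the Riemann–Lebesgue lemma,
$$
\int_0^\infty\chi(k)\,N_x(k)\,dk\to\beta X. \tag{S12}
$$

It remains to evaluate $\int_0^1N_x\,dk/k$, which requires control of the phase $\theta$. The left side of (3) equals $1/\kappa(i\lambda)$. By analytic continuation, for $\mathrm{Im}\,\xi>0$,
$$
\kappa(\xi)=(-i\xi)^h\exp\Big[\frac{\xi}{2\pi i}\int_{-\infty}^\infty\frac{\phi(|q|)}{q}\,\frac{dq}{q-\xi}\Big].
$$
The function $\phi(|q|)/q$ is bounded near $0$ and is $O(\ln|q|/|q|)$ at infinity, so it lies in $L^2$. Taking boundary values shows that $[\theta(k)-\pi h/2]/k$ is a multiple of its Hilbert transform, and hence also lies in $L^2$. Consequently
$$
e^{-2i\theta(k)}=e^{-i\pi h}+k\,\vartheta(k),\qquad \vartheta\in L^1(0,1).
$$

Fix $L>1$. We have $|\int_{L/x}^1e^{ikx}\,dk/k|\le2/L$, while $\int_{L/x}^1e^{ikx}\vartheta\,dk\to0$ and $(\beta_x-\beta)\ln x\to0$. Equation (S8) thus yields
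$$
\int_{L/x}^1N_x(k)\frac{dk}k=\beta\ln\frac xL+O(L^{-h})+o(1).
$$
By (S7) and (S9), the integral over $k<L/x$ tends to $(1+\mu)\int_0^LJ^2\,ds$.

Let $d_\mu=\Gamma'(1+h)/\Gamma(1+h)$. As $\delta\uparrow1$, (S11) gives $I_\delta=\frac2\pi[(1-\delta)^{-1}-d_\mu]+o(1)$. Moreover $J(s)^2=\frac2{\pi s}[1-\cos(s-\pi h)]+O(s^{-2})$ at large $s$. Subtracting $2/(\pi s)$ on $s>1$ and letting $\delta\uparrow1$, we get
$$
\int_0^LJ(s)^2\,ds=\frac2\pi(\ln L-d_\mu)+o(1)\qquad(L\to\infty).
$$

Letting $x\to\infty$ and then $L\to\infty$, and adding (S12), we obtain
$$
x\Lambda(x)=\beta B(x)+o(1),\qquad B(x)=b(\ln x-d_\mu)+X.
$$
Then $\int_x^\infty\Lambda\,dr/r=\beta(B+b)/x+o(1/x)$, and (S10) gives
$$
\frac{T(x)}{T_\mu(x)}=1+\frac\mu{\pi x}\Big[B(x)+b+\frac b\mu\Big]+o(1/x). \tag{S13}
$$
Finally, integration by parts gives $\int_\varepsilon^\infty\phi\,dk/k^2=b-b\ln\varepsilon+X+o(1)$ as $\varepsilon\to0$. At $\varepsilon=c_\mu/x$ this is the bracket in (S13), which proves (7).

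## IV. DEPENDENCE ON THE STARTING POINT

Up to $o(x^{-\delta})$, the correction has the form $t=t_1x^{-\delta}$ in case A. In case B it has the form $t=(t_1+t_2\ln x)/x$, with $t_2=\mu b/\pi$. We use these exact forms in this section. By (5) and (S2),
$$
\sigma(dr)=A(r)\,dr+dD(r),\qquad A(r)=\frac hr-t'(r),\qquad D(r)=o(r^{-\delta}). \tag{S14}
$$
We construct an approximate solution of (S3), and then prove that (S3) is stable.

### A. Approximate solution

Replace $U$ by $1$ and $\sigma$ by $A\,dr$. The system (S3) becomes
$$
\partial_xp=Aq,\qquad(\partial_x+\partial_y)q=Ap,\qquad p_\infty(y)=1,\qquad q_x(0)=0. \tag{S15}
$$
For $p=\sum_n p_n(x)y^n/n!$ and $q=\sum_n q_n(x)y^n/n!$, this reads $p_n'=Aq_n$ and $q_{n+1}=Ap_n-q_n'$.

We solve these equations to first order in $t$. For $t=t_1x^{-\delta}$, put $p_n=x^{-n}(p_n^0+t\,p_n^1)$, and similarly for $q_n$. Starting from $p_0^0=1$ and $q_0^0=q_0^1=0$, the coefficients are determined by
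$$
\begin{aligned}
-n\,p_n^0&=h\,q_n^0,& q_{n+1}^0&=h\,p_n^0+n\,q_n^0,\\
-(n+\delta)\,p_n^1&=h\,q_n^1+\delta\,q_n^0,\qquad& q_{n+1}^1&=h\,p_n^1+(n+\delta)\,q_n^1+\delta\,p_n^0.
\end{aligned}
$$
By induction they are $O(n!\,n^C)$, locally uniformly for $\mathrm{Re}\,\delta>0$. The series in $z=y/x$ therefore converge for $|z|<1$ and are analytic in $\delta$.

In case B, $t=(t_1-t_2\partial_\delta)x^{-\delta}$ at $\delta=1$. We obtain the first-order term by applying the same linear operation to the first-order term for $x^{-\delta}$.

In both cases, the resulting functions $p_x(y)$ and $q_x(y)$ satisfy the boundary conditions in (S15) exactly. They satisfy the two equations up to $O(x^{-1-2\delta}\ln^2x)$, uniformly for $y\le x/2$.

To identify $p+q$, set $c_n=p_n+q_n$. To first order in $t$ we have $c_n'=Ac_n-q_{n+1}$, and a second differentiation gives
$$
c_{n+1}'=(A'+A^2)\,c_n-c_n''.
$$
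For $t=t_1x^{-\delta}$, we have $x^2(A'+A^2)=h(h-1)+\delta(\mu-1-\delta)\,t+O(t^2)$. At order zero the recursion is $(n+1)F_{n+1}=(n+h)(n+1-h)F_n$, which defines $F$. At order one it is (10). Hence $p_x(y)+q_x(y)=\Phi_x(y/x)$.

### B. Residuals

Insert $p$ and $q$ into (S3), with $U=1$ and the true measure $\sigma$. The part $A\,dr$ leaves residuals $O(x^{-2\delta}\ln^2x)$.

We integrate the part $dD$ by parts. For $y\le x/2$, the function $r\mapsto q_r(y)$ on $[x,\infty)$ has uniformly bounded size and total variation. So does $r\mapsto p_r(y-x+r)$ on $[x-y,x]$. This part is therefore $O(\sup_{r\ge x/2}|D(r)|)$.

Both residuals are thus bounded by a nonincreasing function $\eta(x)=o(x^{-\delta})$. Now define
$$
\bar P_x(y)=\int_{[0,y]}p_x(y-s)\,dU(s),\qquad \bar Q_x(y)=\int_{[0,y]}q_x(y-s)\,dU(s).
$$
By Fubini's theorem, these functions satisfy (S3) with residuals at most $\eta(x)U(y)$.

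### C. Stability

Let $\Omega_d=\{(x,y):0\le y\le x/2,\ x-y\ge d\}$. If $(x,y)\in\Omega_d$, all arguments on the right of (S3) also lie in $\Omega_d$. Set
$$
\Delta_d=\sup_{\Omega_d}\frac{|P_x(y)-\bar P_x(y)|}{U(y)}.
$$
This is finite for large $d$, since $0\le P_x\le U$. Subtracting the two systems and using the monotonicity of $U$, we find on $\Omega_d$
$$
\frac{|Q_x(y)-\bar Q_x(y)|}{U(y)}\le\eta(x)+\Delta_d\,\sigma([x-y,x]),
$$
$$
\frac{|P_x(y)-\bar P_x(y)|}{U(y)}\le\eta(x)+\int_x^\infty\eta\,d\sigma+\Delta_d\int_x^\infty\sigma([r-y,r])\,\sigma(dr).
$$
Since $\sigma([r,2r])$ is bounded, $\int_x^\infty\eta\,d\sigma\le C\sum_{j\ge0}\eta(2^jx)=o(x^{-\delta})$.

For the last term, note that $-\ln(1-v)\le2v\ln2$ on $[0,\frac12]$. With (S14) and $y\le x/2$, this gives
$$
\sigma([r-y,r])\le h\,\frac xr\,\ln2+Cr^{-\delta/2}.
$$
Integration by parts gives $\int_x^\infty(x/r)\,\sigma(dr)=h+O(x^{-\delta/2})$. The coefficient of $\Delta_d$ is therefore at most $h^2\ln2+O(d^{-\delta/2})$. Since $h\le1$, it is below $3/4$ for large $d$. It follows that $\Delta_d=o(d^{-\delta})$.

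Taking $d=x/2$, we obtain
$$
P_x(x_0)+Q_x(x_0)=\int_{[0,x_0]}\Phi_x\Big(\frac{x_0-s}x\Big)\,dU(s)+o(x^{-\delta})\,U(x_0),
$$
uniformly for $x_0\le x/2$. As $F\ge1$ on $[0,\frac12]$, the integral exceeds $U(x_0)/2$ for large $x$. Together with (S2), this proves (8). Equation (11) follows from $F(z)=1+h(1-h)z+O(z^2)$ and $G_\delta(0)=0$.

## V. CALCULATIONS FOR THE EXAMPLES

### A. Pareto jumps

For the law (12), $\psi(k)=\alpha k^\alpha\int_k^\infty(1-\cos s)\,s^{-1-\alpha}ds$. Hence $k\psi'=\alpha(\psi-1+\cos k)$ is bounded. For $0<\alpha<3$ with $\alpha\ne2$,
$$
\psi(k)=\frac{\pi\,k^\alpha}{2\,\Gamma(\alpha)\sin(\pi\alpha/2)}+\frac{\alpha\,k^2}{2(\alpha-2)}+O(k^4).
$$
The remainder is analytic, so the expansion can be differentiated. The ratio of the first two terms gives $b$ and $\delta$, and (6) gives (15). For (13) we use
$$
K_2(\delta)=\frac{\Gamma(2+\delta)\sin(\pi\delta/2)}{\pi\delta(1-\delta)}.
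$$
At $h=1$, Eq. (10) reduces to $\gamma_1=\delta(\delta-1)/(1+\delta)$ and $\gamma_{n+1}=(n+\delta)\gamma_n$ for $n\ge1$, which gives the function $G_\delta$ in (13).

### B. Stable jumps

Here $\phi(k)=\ln[(1-e^{-k^\mu})/k^\mu]=-k^\mu/2+O(k^{2\mu})$. For $\mu<1$, Eq. (6) applies with $\delta=\mu$ and $b=-1/2$. For $\mu\ge1$ we use the Mellin transform
$$
\int_0^\infty v^{s-1}\ln\frac{1-e^{-v}}v\,dv=-\Gamma(s)\,\zeta(1+s),\qquad-1<s<0.
$$
For $\mu>1$, its value at $s=-1/\mu$ gives $\ell=-\Gamma(1-1/\mu)\,\zeta(1-1/\mu)/\pi$.

For $\mu=1$, its expansion at $s=-1$ gives
$$
\int_\varepsilon^\infty\frac{\phi(k)}{k^2}\,dk=-\frac12\Big[\ln\frac{2\pi}\varepsilon+1-\gamma_E\Big]+o(1),
$$
where $\gamma_E$ is Euler's constant. Since $c_1=e^{1-\gamma_E}/4$, we get $\ell(x)=\ln(8\pi x)/(2\pi)+o(1)$. This proves (14).

### C. Stationary current

Let $\mu>1$, and let $\Pi_x$ be the splitting probability extended by $0$ on the left and $1$ on the right. It is the stationary density between reservoirs of densities $0$ and $1$. The net leftward current across $y$ is
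$$
j_x(y)=\int W(y-r)\,d\Pi_x(r),\qquad W(r)=\int_0^\infty(l-|r|)_+\,f(l)\,dl.
$$
Since $W''=f-\delta_0$, we have $j_x'=f*\Pi_x-\Pi_x$. Thus $j_x$ equals a constant $\mathcal J(x)$ on $[0,x]$. It also satisfies $|j_x'|\le1$ and $j_x'(x^+)=-T(x)$.

The measure $d\Pi_{x+\varepsilon}$ has an atom $T(x+\varepsilon)$ at $x+\varepsilon$. By symmetry, (S2) and (S3), its mass on $(x,x+\varepsilon)$ vanishes as $\varepsilon\downarrow0$. Because $W$ is even,
$$
\mathcal J(x+\varepsilon)=\int j_{x+\varepsilon}\,d\Pi_x=\int j_x\,d\Pi_{x+\varepsilon}=\mathcal J(x)-\varepsilon\,T(x)^2+o(\varepsilon).
$$
The same identity shows that $\mathcal J$ is Lipschitz. Finally $\mathcal J(x)=\int W\,d\Pi_x\to0$, because $W$ vanishes at infinity and $\Pi_x\to0$ pointwise. Hence $\mathcal J(x)=\int_x^\infty T(r)^2\,dr$, as used in the main text.
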